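\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title{An optimal unimodular lattice in dimension $70$\\
and upper bounds on minimum norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a unimodular lattice with minimum norm $6$ in dimension $70$,
which determines the largest minimum norm in that dimension.
We also prove a divisibility condition on the theta series of an odd
unimodular lattice with given minimum norm.
It lowers the Rains--Sloane bound for explicit infinite families of
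dimensions in eleven residue classes modulo $24$.
The recent upper bounds in dimensions $49$, $58$, $59$ and $61$ are special
cases. Further cases are the upper bounds $7$ in dimension $81$ and $8$ in
dimension $97$.
\end{abstract}

\section{Introduction}\label{Sec:1}

Let $\mu(n)$ be the largest minimum norm of a unimodular lattice in
dimension $n$. A unimodular lattice attaining $\mu(n)$ is \emph{optimal}.
Rains and Sloane~\cite{RS} proved that
\begin{equation}\label{eq:RS}
 \mu(n)\le 2\left\lfloor\frac{n}{24}\right\rfloor+2\qquad(n\ne23),
\end{equation}
and a lattice meeting this bound is \emph{extremal}.
Tables of bounds on $\mu(n)$ appear in~\cite{CS98}, \cite{Ga04}
and~\cite{NG}.

Recently, Kubischta~\cite{Ku} settled dimension $37$, and Shi, Yang and
Sol\'e~\cite{SYS} settled dimensions $53$, $55$, $59$, $61$, $69$ and $71$.
Harada~\cite{Ha26} then showed that $\mu(49)=4$ and $\mu(n)=5$ for
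$n\in\{50,51,57,58\}$, completing the determination of $\mu(n)$ for
$n\le61$. After these papers, the undecided dimensions $n\le72$ are, as far
as we know, $62$, $63$, $65$, $66$, $67$ and $70$.

We extend this work in two directions. First, we show that
\[
 \mu(70)=6
\]
(Theorem~\ref{thm:70}). The lattice given in~\cite{SYS} in this dimension
has minimum norm $5$. Ours is obtained from Nebe's extremal even
unimodular lattice in dimension $72$~\cite{Nebe}.

Second, we show that the upper bounds in~\cite{Ha26} and~\cite{SYS} are
instances of one divisibility condition, which holds in general dimension
(Theorem~\ref{thm:div}). The resulting bounds depend on the digits of the
proposed minimum norm in base $2$ or $4$ (Theorem~\ref{thm:upper}).
For each $r\in\{1,\ldots,7,9,10,11,13\}$, they exclude extremal lattices
in an explicit infinite family of dimensions $24k+r$. For example,
\begin{align*}
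 \mu(12m+1)&\le m &&\text{if the base $4$ digits of $m\ge1$ have sum at most $2$},\\
 \mu(24k+10)&\le 2k+1 &&\text{if $k$ is a power of $2$},\\
 \mu(24k+2)&\le 2k+1 &&\text{if $1\le k\le62$}.
\end{align*}
The first family begins with the dimensions $13,25,49,61,97,193$, and the
second with $34,58,106,202$. In particular, $\mu(97)\le8$, which is two
less than~\eqref{eq:RS}. For very large $n$ the bound~\eqref{eq:RS} is
improved by the asymptotic results of Rains~\cite{Rains}; the purpose here
is to treat explicit dimensions.

We are not able to decide whether minimum norm $6$ occurs in the five
remaining dimensions $62$, $63$, $65$, $66$ and $67$.

In Section~\ref{Sec:2}, we fix notation and state the known results that
we need. Section~\ref{Sec:T} contains the divisibility condition and the
upper bounds. In Section~\ref{Sec:C}, we construct the lattice in
dimension $70$ and tabulate $\mu(n)$ for $62\le n\le72$.
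No computer search is involved.

\section{Preliminaries}\label{Sec:2}

\subsection{Unimodular lattices and theta series}

We follow the terminology of~\cite{SPLAG}. The \emph{norm} of $x\in\RR^n$
is $(x,x)$. For a lattice $L$, we write $L^*$ for its dual, $\min(L)$ for
its minimum norm and $L_r$ for its set of vectors of norm $r>0$.
A lattice with $L=L^*$ is \emph{unimodular}. It is \emph{even} if all norms
are even and \emph{odd} otherwise. If $8\nmid n$, then every unimodular
lattice in dimension $n$ is odd.

Let $L$ be an odd unimodular lattice in dimension $n$. Its \emph{shadow} is
\[
 S(L)=\{s\in\RR^n\mid 2(s,x)\equiv(x,x)\pmod2\text{ for all }x\in L\}.
\]
We have $S(L)=-S(L)$ and $0\notin S(L)$, and every $s\in S(L)$ satisfies
$(s,s)\equiv n/4\pmod2$ \cite[Proposition~3]{Pache}.
For $X=L$ or $S(L)$ and a polynomial $P$, put
$\theta_{X,P}=\sum_{x\in X}P(x)q^{(x,x)}$ and $\theta_X=\theta_{X,1}$.

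Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta series in $q$, and let
\[
 t=\frac{\theta_2^4\theta_4^4}{16\theta_3^8}\in q+q^2\ZZ[[q]]
 \quad\text{and}\quad
 t_S=-\frac{\theta_4(q^2)^8}{16\theta_2^8}.
\]
Thus $t=\Delta_8/\theta_3^8$ in the notation of~\cite{CS98}.
By~\cite{CS98}, there are numbers $a_j$, with $a_j=0$ for $j>n/8$, such that
\begin{equation}\label{eq:theta}
 \theta_L=\theta_3^n\sum_{j\ge0}a_jt^j
 \quad\text{and}\quad
 \theta_{S(L)}=\theta_2^n\sum_{j\ge0}a_jt_S^j.
\end{equation}
Let $P$ be a homogeneous harmonic polynomial of degree $d\in\{2,6\}$.
By Propositions~8 and~10 and Theorem~12 in~\cite{Pache}, there are numbers
$c_j(P)$, almost all zero, such that
\begin{equation}\label{eq:thetaP}
\begin{aligned}
 \theta_{L,P}&=(\theta_4^4-\theta_2^4)\,\theta_3^{n+2d-4}\sum_{j\ge0}c_j(P)t^j,\\
 \theta_{S(L),P}&=-(\theta_3^4+\theta_4^4)\,\theta_2^{n+2d-4}\sum_{j\ge0}c_j(P)t_S^j.
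\end{aligned}
\end{equation}

We also need two classical expansions in powers of $t$:
\begin{equation}\label{eq:hyper}
 \theta_3^2=\sum_{j\ge0}\Bigl(\frac{2^j}{j!}\prod_{i=0}^{j-1}(4i+1)\Bigr)^2t^j
 \quad\text{and}\quad
 \theta_3^4=\sum_{j\ge0}\binom{2j}{j}^3t^j.
\end{equation}
The first is $\theta_3^2={}_2F_1(\frac14,\frac14;1;64t)$, and the second
follows from it by Clausen's formula (see~\cite[Chapters~2 and~5]{BB}).

\subsection{Extremal even unimodular lattices in dimension 72}\label{Sec:72}

Nebe~\cite{Nebe} constructed an even unimodular lattice with minimum norm
$8$ in dimension $72$. Every such lattice $\Gamma$ has
$|\Gamma_8|=6218175600$. By a theorem of Venkov~\cite{Venkov}, $\Gamma_8$
is a spherical $11$-design. This means that every polynomial of degree at
most $11$ has the same average over $\Gamma_8$ as over the sphere
containing $\Gamma_8$. In particular, for $v\in\Gamma_8$ and $1\le j\le5$,
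\begin{equation}\label{eq:design}
 \sum_{x\in\Gamma_8}(x,v)^{2j}
 =6218175600\cdot64^j\,\frac{1\cdot3\cdots(2j-1)}{72\cdot74\cdots(70+2j)}.
\end{equation}

\section{Upper bounds on minimum norms and theta series}\label{Sec:T}

Define integers $A_j(n)$ by
\[
 \theta_3^{-n}=\sum_{j\ge0}A_j(n)t^j.
\]
If $\min(L)>m$, then $\theta_L=1+O(q^{m+1})$, so that $a_m=A_m(n)$
in~\eqref{eq:theta}. As in~\cite{RS}, we compute this coefficient a second
time from the shadow.

Harmonic polynomials were used to exclude particular dimensions by Bachoc,
Nebe and Venkov~\cite{BNV} (dimensions $34$ and $35$), by Shi, Yang and
Sol\'e~\cite{SYS} ($59$ and $61$), and by Harada~\cite{Ha26} ($49$ and $58$).
The closest earlier argument is Harada's congruence modulo $4$ in degree
$2$, which Theorem~\ref{thm:div}~(i) generalizes. An identity of degree $6$
already occurs in the treatment of dimension $59$ in~\cite{SYS}.

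\subsection{Preliminary results}

\begin{lem}\label{lem:orth}
An odd unimodular lattice in dimension $n$ contains $n$ pairwise orthogonal
vectors of odd norm.
\end{lem}

\begin{proof}
We prove this by induction on $n$ for every integral lattice $M$ of odd
determinant which has a vector of odd norm. The case $n=1$ is clear.
Let $n\ge2$. The inner product on $M/2M$ is nondegenerate, and
$x\mapsto(x,x)\bmod2$ is a nonzero linear form on $M/2M$.
There are $2^{n-1}\ge2$ classes of odd norm. Hence we may choose $u$ of odd
norm such that $x\mapsto(x,u)\bmod2$ is a different nonzero linear form.
Then there is $x\in M$ with $(x,u)$ even and $(x,x)$ odd, and
$(u,u)x-(x,u)u$ is a vector of odd norm in $M'=M\cap u^\perp$.
Since $(u,u)M\subset\ZZ u\oplus M'$, the index of $\ZZ u\oplus M'$ in $M$
is odd. Thus $\det M'$ is odd, and the induction hypothesis applies to $M'$.
\end{proof}

Let $e_d$ denote the elementary symmetric polynomial of degree $d$.
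Part~(i) of the next lemma underlies the usual proof that the order of a
Hadamard matrix is divisible by $4$.

\begin{lem}\label{lem:cong}
Let $y_1,y_2,\ldots,y_7$ be odd integers. Then
\begin{enumerate}
\item $e_2(y_1,y_2,y_3)\equiv-1\pmod4$,
\item $e_6(y_1,\ldots,y_7)-e_2(y_1,\ldots,y_7)\equiv2\pmod{16}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
$2e_2(y_1,y_2,y_3)=(y_1+y_2+y_3)^2-(y_1^2+y_2^2+y_3^2)\equiv-2\pmod8$,
which gives~(i).

For~(ii), let $f=e_6-e_2$. If $\varepsilon\in\{\pm1\}^7$ has $h$ entries
equal to $-1$, then
\[
 f(\varepsilon)=(-1)^h(7-2h)-\frac{(7-2h)^2-7}{2}.
\]
For $h=0,1,2,3$, this equals $-14,-14,2,2$. Since
$f(-\varepsilon)=f(\varepsilon)$, we have $f(\varepsilon)\equiv2\pmod{16}$
in all cases. Now write $y_i=\varepsilon_i+4k_i$ with $\varepsilon_i=\pm1$
and $k_i\in\ZZ$. Then
\[
 f(y)\equiv f(\varepsilon)
 +4\sum_{i=1}^7k_i\frac{\partial f}{\partial y_i}(\varepsilon)\pmod{16},
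\]
where
\[
 \frac{\partial f}{\partial y_i}(\varepsilon)
 =\Bigl(\prod_{j\ne i}\varepsilon_j-1\Bigr)\sum_{j\ne i}\varepsilon_j.
\]
Both factors on the right are even, so $f(y)\equiv f(\varepsilon)\pmod{16}$.
\end{proof}

Let $S^+$ be a subset of $S(L)$ containing exactly one vector from each
pair $\{s,-s\}$.

\begin{lem}\label{lem:weights}
Let $L$ be an odd unimodular lattice in dimension $n$ with $\min(L)>m\ge1$.
There are finitely supported functions $w_0,w_2,w_6\colon S^+\to\ZZ$ with
\begin{equation}\label{eq:wcong}
 w_2\equiv w_0\pmod8\quad\text{and}\quad w_6\equiv w_2\pmod{16}
\end{equation}
such that, for all homogeneous harmonic polynomials $P_2$ and $P_6$ of
degrees $2$ and $6$,
\begin{align}
 \sum_{s\in S^+}w_0(s)&=(-1)^m2^{n-12m-1}A_m(n),\label{eq:w0}\\
 \sum_{s\in S^+}w_2(s)P_2(s)&=0,\label{eq:w2}\\
 \sum_{s\in S^+}w_6(s)P_6(s)&=(-1)^m2^{n-12m-4}\sum_{x\in L_{m+1}}P_6(x).
 \label{eq:w6}
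\end{align}
\end{lem}

\begin{proof}
Let $z=q^2$, and put
\[
 \psi=\frac{\theta_2}{2q^{1/4}},\quad
 \varphi=\theta_4(q^2),\quad
 E=\frac{\theta_3^4+\theta_4^4}{2}\quad\text{and}\quad
 T=\frac{z\psi^8}{\varphi^8}.
\]
The series $\psi$, $\varphi$ and $E$ lie in $1+z\ZZ[[z]]$.
Since $\varphi\equiv1\pmod2$, we have $\varphi^8\equiv1\pmod{16}$.
Similarly $\theta_3^4\equiv1\pmod8$, and $E$ is the even part of
$\theta_3^4$, so $E\equiv1\pmod8$. We also have
$\theta_2^8=2^8\varphi^8T$ and $t_S=-2^{-12}T^{-1}$.
Hence~\eqref{eq:theta} and~\eqref{eq:thetaP} give
\begin{equation}\label{eq:three}
\begin{aligned}
 q^{-n/4}\psi^{-n}\theta_{S(L)}
   &=\sum_j(-1)^j2^{n-12j}a_jT^{-j},\\
 q^{-n/4}\psi^{-n}E^{-1}\theta_{S(L),P_2}
   &=-\sum_j(-1)^j2^{n+1-12j}c_j(P_2)T^{-j},\\
 q^{-n/4}\psi^{-n}E^{-1}\varphi^{-8}\theta_{S(L),P_6}
   &=-\sum_j(-1)^j2^{n+9-12j}c_j(P_6)T^{1-j}.
\end{aligned}
\end{equation}

For a Laurent series $f$ in $z$, let $\lambda(f)$ be the coefficient of
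$T^{-m}$ in the expansion of $f$ in powers of $T$.
Since $T\in z+z^2\ZZ[[z]]$, the number $\lambda(f)$ is an integer whenever
$f$ has integer coefficients. For $s\in S^+$, the number
$i=((s,s)-n/4)/2$ is an integer, and we define
\[
 w_0(s)=\lambda(z^i\psi^{-n}),\quad
 w_2(s)=\lambda(z^i\psi^{-n}E^{-1}),\quad
 w_6(s)=\lambda(z^i\psi^{-n}E^{-1}\varphi^{-8}).
\]
These integers vanish for $i>-m$. They satisfy~\eqref{eq:wcong} by the
congruences for $E$ and $\varphi^8$.

Applying $\lambda$ to the left-hand sides of~\eqref{eq:three} gives twice
the left-hand sides of~\eqref{eq:w0}--\eqref{eq:w6}.
On the right-hand sides, it selects the terms with $j=m$, $j=m$ and
$j=m+1$, respectively. We have $a_m=A_m(n)$. For $P=P_2$ or $P_6$, the
series $\theta_{L,P}$ is $O(q^{m+1})$, so~\eqref{eq:thetaP} shows that
$c_j(P)=0$ for $j\le m$ and $c_{m+1}(P)=\sum_{x\in L_{m+1}}P(x)$.
The three identities follow.
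\end{proof}

\subsection{A divisibility condition}

\begin{thm}\label{thm:div}
Let $n\ge7$ and $m\ge1$. Suppose that there is an odd unimodular lattice
$L$ in dimension $n$ with $\min(L)>m$.
\begin{enumerate}
\item The number $2^{n-12m}A_m(n)$ is an integer divisible by $8$.
\item If $n=12m+1$, then $A_m(n)$ is divisible by $8$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:orth}, there are pairwise orthogonal vectors
$u_1,\ldots,u_7\in L$ of odd norm. Put $y_i(x)=2(x,u_i)$.
For $s\in S(L)$, each $y_i(s)$ is an odd integer.
Since the $u_i$ are orthogonal, every product of distinct linear forms
$y_i$ is harmonic.

Apply~\eqref{eq:w2} to $P_2=e_2(y_1,y_2,y_3)$.
By Lemma~\ref{lem:cong}~(i), we obtain $\sum w_2(s)\equiv0\pmod4$.
Hence $\sum w_0(s)\equiv0\pmod4$ by~\eqref{eq:wcong}, and~(i) follows
from~\eqref{eq:w0}.

Now let $n=12m+1$, and take $P_2=e_2(y_1,\ldots,y_7)$ and
$P_6=e_6(y_1,\ldots,y_7)$. For $x\in L$, every $y_i(x)$ is even, so
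$P_6(x)\in2^6\ZZ$. Since $P_6(-x)=P_6(x)$, the sum of $P_6$ over $L_{m+1}$
lies in $2^7\ZZ$. The power of $2$ in~\eqref{eq:w6} is $2^{-3}$. Therefore
\[
 \sum_{s\in S^+}w_6(s)P_6(s)\equiv0\pmod{16}.
\]
By Lemma~\ref{lem:cong}~(ii), \eqref{eq:wcong} and~\eqref{eq:w2}, we obtain
\[
 2\sum_{s\in S^+}w_2(s)
 \equiv\sum_{s\in S^+}w_2(s)\bigl(P_6(s)-P_2(s)\bigr)
 \equiv\sum_{s\in S^+}w_6(s)P_6(s)\equiv0\pmod{16}.
\]
Thus $\sum w_0(s)\equiv\sum w_2(s)\equiv0\pmod8$.
By~\eqref{eq:w0}, the first sum equals $\pm A_m(n)$. This proves~(ii).
\end{proof}

\subsection{The power of 2 dividing $A_m(n)$}

Let $\nu$ be the $2$-adic valuation, and let $\sigma_b(m)$ be the sum of
the digits of $m$ in base $b$.

\begin{prop}\label{prop:val}
Let $m\ge1$.
\begin{enumerate}
\item If $n\equiv2\pmod4$, then $\nu(A_m(n))=2\sigma_2(m)$.
\item If $n\equiv4\pmod8$, then $\nu(A_m(n))=3\sigma_2(m)$.
\item If $n$ is odd, then $\nu(A_m(n))\ge\sigma_4(m)$.
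For $n\equiv1\pmod4$, equality holds if and only if no base $4$ digit of
$m$ is $3$. For $n\equiv3\pmod4$, equality holds if and only if no base $4$
digit of $m$ is $2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $b\in\{2,4\}$ and an integer $c\ge1$, let $R_{b,c}$ be the set of
series $\sum f_jt^j$ over the $2$-adic integers with
$\nu(f_j)\ge c\sigma_b(j)$ for all $j$.
Since $\sigma_b(i+j)\le\sigma_b(i)+\sigma_b(j)$, this is a ring.
It is closed under $t$-adic limits, so its elements with constant term $1$
are units. Let $Y_i$ be the class of $2^ct^{b^i}$ in $R_{b,c}/2R_{b,c}$.
Then $Y_i^b=0$. If $j$ has digits $d_0,d_1,\ldots$ in base $b$, then the
class of $2^{c\sigma_b(j)}t^j$ is $\prod_iY_i^{d_i}$.
This monomial occurs in the class of $\sum f_jt^j$ exactly when
$\nu(f_j)=c\sigma_b(j)$.

Recall that $\nu(j!)=j-\sigma_2(j)$ and
$\nu\bigl(\binom{2j}{j}\bigr)=\sigma_2(j)$.
By~\eqref{eq:hyper}, we have $\theta_3^2\in R_{2,2}$ and
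$\theta_3^4\in R_{2,3}$, and in both cases the class is $\prod_i(1+Y_i)$.
The square of this class is $1$. Hence every odd power of $\theta_3^2$ or
$\theta_3^4$, positive or negative, has the same class.
This proves~(i) and~(ii).

For~(iii), note that the coefficient of $t^j$ in $\theta_3^2$ is
$4^{\sigma_2(j)}$ times the square of a $2$-adic unit. Thus
\begin{equation}\label{eq:prod}
 \theta_3^2\equiv\sum_{j\ge0}4^{\sigma_2(j)}t^j
 =\prod_{i\ge0}(1+4t^{2^i})\pmod{4R_{2,2}}.
\end{equation}
Put $x_i=t^{4^i}$ and $G=\prod_{i\ge0}(1+2x_i+8x_i^3)\in R_{4,1}$. We have
\[
 (1+2x_i+8x_i^3)^2=(1+4x_i)(1+4x_i^2)+32x_i^4+64x_i^6,
\]
and the last two terms lie in $4R_{2,2}$.
Hence $G^2\in R_{2,2}$, and $G^2\equiv\theta_3^2\pmod{4R_{2,2}}$
by~\eqref{eq:prod}. So $\theta_3^2/G^2=1+4Z$ for some $Z\in R_{2,2}$ with
constant term $0$. Therefore
\[
 \theta_3/G=(1+4Z)^{1/2}=1+2(Z-Z^2+2Z^3-5Z^4+\cdots)\in1+2R_{2,2},
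\]
because the coefficients in parentheses are Catalan numbers up to sign.

Since $2\sigma_2(j)\ge\sigma_4(j)$, we have $R_{2,2}\subset R_{4,1}$.
It follows that $\theta_3\in R_{4,1}$, and that its class in
$R_{4,1}/2R_{4,1}$ is that of $G$, namely $\prod_i(1+Y_i+Y_i^3)$.
The square of this class is $\prod_i(1+Y_i^2)$, and its fourth power is $1$.
Thus the class of $\theta_3^{-n}$ is
\[
 \prod_i(1+Y_i+Y_i^2)\ \text{ if }n\equiv1\pmod4,\qquad
 \prod_i(1+Y_i+Y_i^3)\ \text{ if }n\equiv3\pmod4.
\]
This proves~(iii).
\end{proof}

\subsection{Infinite families of dimensions}

\begin{thm}\label{thm:upper}
Let $n\ge7$ and $m\ge1$. Then $\mu(n)\le m$ in each of the following cases.
\begin{enumerate}
\item $n\equiv2\pmod4$ and $n+2\sigma_2(m)\le12m+2$.
\item $n\equiv4\pmod8$ and $n+3\sigma_2(m)\le12m+2$.
\item $n\equiv1\pmod4$, no base $4$ digit of $m$ is $3$, and
$n+\sigma_4(m)\le12m+2$.
\item $n\equiv3\pmod4$, no base $4$ digit of $m$ is $2$, and
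$n+\sigma_4(m)\le12m+2$.
\item $n=12m+1$ and $\sigma_4(m)\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
In all cases $8\nmid n$, so every unimodular lattice in dimension $n$ is
odd. In cases (i)--(iv), Proposition~\ref{prop:val} gives
$\nu(2^{n-12m}A_m(n))\le2$, and Theorem~\ref{thm:div}~(i) applies.
In case~(v), we have $n\equiv1\pmod4$ and no base $4$ digit of $m$ is $3$.
Hence $\nu(A_m(n))=\sigma_4(m)\le2$, and Theorem~\ref{thm:div}~(ii) applies.
\end{proof}

Taking $m=2k+1$ and using $\sigma_2(2k+1)=\sigma_2(k)+1$, we obtain the
following corollary.

\begin{cor}\label{cor:families}
Let $k\ge1$. If $k$ and $r$ satisfy one of the conditions in
Table~\ref{Tab:families}, then there is no extremal unimodular lattice in
dimension $24k+r$.
\end{cor}

\begin{table}[thb]
\caption{Conditions under which $\mu(24k+r)\le2k+1$}
\label{Tab:families}
\centering
\medskip
{\small
\begin{tabular}{c|l}
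\noalign{\hrule height1pt}
$r$ & \multicolumn{1}{c}{Condition}\\
\hline
$2$ & $\sigma_2(k)\le5$\\
$4$ & $\sigma_2(k)\le2$\\
$6$ & $\sigma_2(k)\le3$\\
$10$ & $\sigma_2(k)=1$\\
$1,5,9$ & no base $4$ digit of $2k+1$ is $3$, and $\sigma_4(2k+1)\le14-r$\\
$3,7,11$ & no base $4$ digit of $2k+1$ is $2$, and $\sigma_4(2k+1)\le14-r$\\
$13$ & $2k$ is a power of $4$\\
\noalign{\hrule height1pt}
\end{tabular}
}
\end{table}

Every condition in the table holds when $2k$ is a power of $4$, so each
family is infinite. The case $k=2$ contains the bounds $\mu(58)\le5$
of~\cite{Ha26} and $\mu(59),\mu(61)\le5$ of~\cite{SYS}.
The proof for dimension $61$ in~\cite{SYS} uses exact certificates and a
bound for spherical two-distance sets; neither is needed here.

Taking $m=2k$ in Theorem~\ref{thm:upper}~(v) lowers~\eqref{eq:RS} by two.

\begin{cor}\label{cor:two}
If $k\ge1$ and $\sigma_4(2k)\le2$, then $\mu(24k+1)\le2k$. In particular,
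\[
 \mu(97)\le8,\quad\mu(193)\le16,\quad\mu(241)\le20
 \quad\text{and}\quad\mu(385)\le32.
\]
\end{cor}

The cases $k=1$ and $k=2$ are the known bounds $\mu(25)\le2$
(see~\cite{CS98}) and $\mu(49)\le4$~\cite{Ha26}.

\subsection{Dimensions 73 through 81}

When Proposition~\ref{prop:val} gives only a lower bound on $\nu(A_m(n))$,
we can compute $A_m(n)$ directly. Logarithmic differentiation
of~\eqref{eq:hyper} gives
\[
 \frac{t}{\theta_3}\frac{d\theta_3}{dt}=\sum_{i\ge1}p_it^i
 \quad\text{and}\quad
 jA_j(n)=-n\sum_{i=1}^jp_iA_{j-i}(n),
\]
where $A_0(n)=1$ and
\[
 (p_1,\ldots,p_7)=(2,92,4832,268472,15390272,900003392,53362883072).
\]
This recurrence yields Table~\ref{Tab:A}.

\begin{table}[thb]
\caption{The coefficients $A_j(n)$}
\label{Tab:A}
\centering
\medskip
{\footnotesize
\begin{tabular}{c|r|r|r|r|r|r|r}
\noalign{\hrule height1pt}
$n$&$A_1$&$A_2$&$A_3$&$A_4$&$A_5$&$A_6$&$A_7$\\
\hline
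$73$&$-146$&$7300$&$-146000$&$1047550$&$-1898876$&$314776$&$-22484000$\\
$77$&$-154$&$8316$&$-187264$&$1638406$&$-4266108$&$1846152$&$-7812288$\\
$81$&$-162$&$9396$&$-235440$&$2445390$&$-8579196$&$6565752$&$-2910816$\\
\noalign{\hrule height1pt}
\end{tabular}
}
\end{table}

\begin{cor}\label{cor:81}
If $73\le n\le79$ or $n=81$, then $\mu(n)\le7$.
\end{cor}

\begin{proof}
For $n=74,75,76,78,79$, apply Theorem~\ref{thm:upper} with $m=7$, noting
that $\sigma_2(7)=3$ and that $7$ has base $4$ digits $1$ and $3$.
For $n=73,77,81$, Table~\ref{Tab:A} gives $\nu(A_7(n))=5,6,5$.
Hence $\nu(2^{n-84}A_7(n))=-6,-1,2$, and Theorem~\ref{thm:div}~(i) applies.
\end{proof}

\begin{rem}
If $\nu(2^{n-12m}A_m(n))\le0$, then~\eqref{eq:w0} alone gives
$\mu(n)\le m$ for $8\nmid n$. This is the standard integrality test on the
shadow from~\cite{CS98}. It covers $73\le n\le79$ except $n=76$, and we
claim no novelty for those six bounds. Harmonic polynomials enter in
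dimensions such as $76$, $81$, $97$, $106$, $193$ and $205$.
\end{rem}

\section{Construction of an optimal unimodular lattice}\label{Sec:C}

Harada and Miezaki~\cite{HM} obtained an optimal odd unimodular lattice in
dimension $72$ as a neighbor of Nebe's lattice. We start from the same
lattice and subtract a plane spanned by two suitable minimal vectors.

\subsection{Subtraction}

The following lemma is a standard consequence of gluing theory
(see~\cite[Chapters~4 and~16]{SPLAG}).

\begin{lem}\label{lem:sub}
Let $\Lambda$ be a unimodular lattice in $\RR^n$, and let $V$ be a
$k$-dimensional subspace spanned by $K=\Lambda\cap V$.
Let $p$ and $\pi$ be the orthogonal projections onto $V$ and $V^\perp$.
If $U$ is a unimodular lattice in $V$ containing $K$, then
\[
 L=\{\pi(x)\mid x\in\Lambda,\ p(x)\in U\}
\]
is a unimodular lattice in dimension $n-k$.
\end{lem}

\begin{proof}
Let $M=\Lambda\cap V^\perp$. Since $K$ is a primitive sublattice of a
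unimodular lattice, we have $p(\Lambda)=K^*$ and $\det M=\det K$.
The lattice $L$ is integral, because
$(\pi(x),\pi(y))=(x,y)-(p(x),p(y))$.
As $U\subset K^*$, the map $\pi(x)+M\mapsto p(x)+K$ is an isomorphism from
$L/M$ onto $U/K$. Hence $\det L=\det K/|U:K|^2=\det U=1$.
\end{proof}

\subsection{Dimension 70}

Let $\Gamma$ be an even unimodular lattice with minimum norm $8$ in
dimension $72$. For $v\in\Gamma_8$, put
\[
 N(v)=\{x\in\Gamma_8\mid(x,v)=4\}.
\]

\begin{lem}\label{lem:counts}
Let $v\in\Gamma_8$.
\begin{enumerate}
\item We have $|N(v)|=127800$, and exactly $2603658750$ vectors of
$\Gamma_8$ are orthogonal to $v$.
\item If $y\in\RR^{72}$ is orthogonal to $v$, then
$\sum_{x\in N(v)}(x,y)^2=10800\,(y,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\in\Gamma_8$ and $x\ne\pm v$, then $x\pm v$ have norm at least $8$,
so $|(x,v)|\le4$. For $j=1,2,3,4$, the sums in~\eqref{eq:design} are
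\[
 5527267200,\quad14341017600,\quad60383232000\quad\text{and}\quad346816512000.
\]
Let $n_0$ be the number of vectors of $\Gamma_8$ orthogonal to $v$, and let
\begin{align*}
 f(\xi)&=\xi^2(\xi^2-1)(\xi^2-4)(\xi^2-9)=\xi^8-14\xi^6+49\xi^4-36\xi^2,\\
 g(\xi)&=(\xi^2-1)(\xi^2-4)(\xi^2-9)(\xi^2-16)
        =\xi^8-30\xi^6+273\xi^4-820\xi^2+576.
\end{align*}
Summing $f((x,v))$ and $g((x,v))$ over $x\in\Gamma_8$, we obtain
\begin{align*}
 2\cdot13305600+2\cdot20160\,|N(v)|&=5179507200,\\
 2\cdot9979200+576\,n_0&=1499727398400.
\end{align*}
This gives~(i).

For $y\in v^\perp$, let
\[
 Q(y)=\sum_{x\in\Gamma_8}f((x,v))(x,y)^2=2f(4)\sum_{x\in N(v)}(x,y)^2.
\]
The summand $f((x,v))(x,y)^2$ has degree at most $10$ in $x$, so $Q(y)$ is
$|\Gamma_8|$ times its average over the sphere. Hence the quadratic form
$Q$ is invariant under the orthogonal group of $v^\perp$, and
$\sum_{x\in N(v)}(x,y)^2=c\,(y,y)$ for a constant $c$.
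The projection of each $x\in N(v)$ onto $v^\perp$ has norm $6$.
Summing over an orthonormal basis of $v^\perp$ gives $71c=6\cdot127800$,
that is, $c=10800$.
\end{proof}

\begin{prop}\label{prop:pair}
For every $v\in\Gamma_8$, there is $w\in\Gamma_8$ such that $(v,w)=0$ and
$N(v)\cap N(w)=\emptyset$.
\end{prop}

\begin{proof}
Fix $x\in N(v)$ and let $y=v-x/2$. Then $(y,x)=0$ and $(y,y)=6$.
If $w\in N(x)$ is orthogonal to $v$, then $(w,y)=-2$.
By Lemma~\ref{lem:counts}~(ii), applied with $x$ in place of $v$, the
number of such $w$ is at most $10800\cdot6/4=16200$.

Since $x\in N(w)$ if and only if $w\in N(x)$, the number of vectors
$w\in\Gamma_8$ with $(v,w)=0$ and $N(v)\cap N(w)\ne\emptyset$ is at most
\[
 127800\cdot16200=2070360000.
\]
This is less than the number $2603658750$ of vectors of $\Gamma_8$
orthogonal to $v$.
\end{proof}

\begin{thm}\label{thm:70}
There is a unimodular lattice with minimum norm $6$ in dimension $70$.
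Consequently, $\mu(70)=6$.
\end{thm}

\begin{proof}
Let $\Gamma$ be Nebe's lattice, and choose $v$ and $w$ as in
Proposition~\ref{prop:pair}. Let $V=\RR v+\RR w$ and $K=\Gamma\cap V$.
A two-dimensional lattice with minimum norm $8$ has determinant at least
$48$, while $\ZZ v+\ZZ w$ has determinant $64$. Hence $K=\ZZ v+\ZZ w$.

The vectors
\[
 u_1=\frac{v+w}{4}\quad\text{and}\quad u_2=\frac{v-w}{4}
\]
are orthonormal, and $v=2u_1+2u_2$ and $w=2u_1-2u_2$.
Thus $U=\ZZ u_1+\ZZ u_2$ is a unimodular lattice containing $K$ with index
$8$. The cosets of $K$ in $U$ are represented by
\begin{equation}\label{eq:reps}
 0,\quad\pm u_1,\quad\pm u_2,\quad u_1+u_2,\quad u_1-u_2
 \quad\text{and}\quad2u_1.
\end{equation}
Let $L$ be the unimodular lattice in dimension $70$ given by
Lemma~\ref{lem:sub} with $\Lambda=\Gamma$.

Let $\pi(x)$ be a nonzero vector of $L$, where $x\in\Gamma$ and
$p(x)\in U$. Adding a vector of $K$ to $x$ does not change $\pi(x)$, so we
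may assume that $p(x)$ is one of the vectors in~\eqref{eq:reps}.
Since $x\ne0$, we have $(x,x)\ge8$.
If $p(x)\ne2u_1$, then $p(x)$ has norm at most $2$, and $\pi(x)$ has norm
at least $6$. If $p(x)=2u_1$, then $(x,v)=(x,w)=4$.
Since $N(v)\cap N(w)=\emptyset$, the norm of $x$ is not $8$.
As $\Gamma$ is even, we have $(x,x)\ge10$, and $\pi(x)$ has norm at least
$10-4=6$.

Therefore $\min(L)\ge6$. The bound~\eqref{eq:RS} gives $\mu(70)\le6$,
which completes the proof.
\end{proof}

\subsection{Table of $\mu(n)$}

Table~\ref{Tab:mu} continues the table of~\cite{Ha26} through dimension
$72$. All its upper bounds come from~\eqref{eq:RS}, and the references are
for the lower bounds. In particular, $\mu(n)=6$ for $68\le n\le71$, and
$\mu(n)$ is determined for every $n\le72$ outside $\{62,63,65,66,67\}$.

Theorem~\ref{thm:div} does not exclude minimum norm $6$ in these five
dimensions. Its condition with $m=5$ holds trivially for $n\ge63$, and it
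holds for $n=62$ because $\nu(A_5(62))=4$. These cases remain open.

\begin{table}[thb]
\caption{Largest minimum norms $\mu(n)$ for $62\le n\le72$}
\label{Tab:mu}
\centering
\medskip
{\small
\begin{tabular}{c|c|c||c|c|c}
\noalign{\hrule height1pt}
$n$&$\mu(n)$&Reference&$n$&$\mu(n)$&Reference\\
\hline
$62$&$5$ or $6$&\cite{SYS}&$68$&$6$&\cite{Ga04}\\
$63$&$5$ or $6$&\cite{SYS}&$69$&$6$&\cite{SYS}\\
$64$&$6$&\cite{NG}&$70$&$6$&Theorem~\ref{thm:70}\\
$65$&$5$ or $6$&\cite{SYS}&$71$&$6$&\cite{SYS}\\
$66$&$\le6$&&$72$&$8$&\cite{Nebe}\\
$67$&$5$ or $6$&\cite{SYS}&&&\\
\noalign{\hrule height1pt}
\end{tabular}
}
\end{table}

\begin{thebibliography}{99}

\bibitem{BNV}
C. Bachoc, G. Nebe and B. Venkov,
Odd unimodular lattices of minimum $4$,
\emph{Acta Arith.} \textbf{101} (2002), 151--158.

\bibitem{BB}
J. M. Borwein and P. B. Borwein,
\emph{Pi and the AGM},
Wiley, New York, 1987.

\bibitem{CS98}
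J. H. Conway and N. J. A. Sloane,
A note on optimal unimodular lattices,
\emph{J. Number Theory} \textbf{72} (1998), 357--362.

\bibitem{SPLAG}
J. H. Conway and N. J. A. Sloane,
\emph{Sphere Packings, Lattices and Groups}, 3rd ed.,
Springer, New York, 1999.

\bibitem{Ga04}
P. Gaborit,
Construction of new extremal unimodular lattices,
\emph{European J. Combin.} \textbf{25} (2004), 549--564.

\bibitem{Ha26}
M. Harada,
Optimal odd unimodular lattices in dimensions $49$ through $59$,
arXiv:2611.29304.

\bibitem{HM}
M. Harada and T. Miezaki,
An optimal odd unimodular lattice in dimension $72$,
\emph{Arch. Math.} \textbf{97} (2011), 529--533.

\bibitem{Ku}
E. Kubischta,
Extremal unimodular lattices of rank $37$,
arXiv:2611.07138.

\bibitem{Nebe}
G. Nebe,
An even unimodular $72$-dimensional lattice of minimum $8$,
\emph{J. Reine Angew. Math.} \textbf{673} (2012), 237--247.

\bibitem{NG}
G. Nebe and N. J. A. Sloane,
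A Catalogue of Lattices,
\url{https://www.math.rwth-aachen.de/~Gabriele.Nebe/LATTICES/}.

\bibitem{Pache}
C. Pache,
Shells of selfdual lattices viewed as spherical designs,
\emph{Internat. J. Algebra Comput.} \textbf{15} (2005), 1085--1127.

\bibitem{Rains}
E. M. Rains,
New asymptotic bounds for self-dual codes and lattices,
\emph{IEEE Trans. Inform. Theory} \textbf{49} (2003), 1261--1274.

\bibitem{RS}
E. M. Rains and N. J. A. Sloane,
The shadow theory of modular and unimodular lattices,
\emph{J. Number Theory} \textbf{73} (1998), 359--389.

\bibitem{SYS}
M. Shi, M. Yang and P. Sol\'e,
Cyclic self-dual codes over rings and unimodular lattices,
arXiv:2611.24153.

\bibitem{Venkov}
B. B. Venkov,
On even unimodular extremal lattices,
\emph{Proc. Steklov Inst. Math.} \textbf{165} (1985), 47--52.

\end{thebibliography}

\end{document}
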